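# The Sharp Threshold for Recovering Tree Sparse Vectors from Noisy Linear Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soni and Haupt showed that $m$ adaptive unit-norm measurements identify the support of a $k$-tree sparse vector when its nonzero amplitudes are of order $\sigma\sqrt{(k/m)\log k}$, and that order $\sigma\sqrt{k/m}$ is necessary. We close this logarithmic gap and determine the first two terms of the threshold. When $m\gg k\sqrt{\log k}$, the minimax error probability passes from one to zero at the amplitude
$$\sigma\sqrt{\frac km}\left(\sqrt{3\log k}+\frac{2}{\sqrt{3\pi}}+o(1)\right).$$
The lower bound holds for every $m$ and for arbitrary adaptively chosen measurement vectors. The upper bound is attained by a procedure that measures one coordinate at a time. For non-adaptive Gaussian measurements with $m\gg k$, we show that the sharp threshold is $\sigma\sqrt{8(n/m)\log k}$.

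**Index Terms.** Adaptive sensing, sequential testing, sharp thresholds, strong converse, support recovery, tree sparsity.

## I. Introduction

A sparse signal can be located at much lower amplitudes if its support is structured and the sensor can react to what it has seen. This paper determines how low the amplitudes can be when the structure is a rooted tree, as in wavelet models of images.

An unknown $\mathbf x\in\mathbb R^n$ is observed through
$$y_t=\langle \mathbf a_t,\mathbf x\rangle+w_t,\qquad t=1,\dots,m, \tag{1}$$
and the goal is to identify its support $\mathcal S(\mathbf x)=\{i:x_i\ne0\}$. For tree-sparse signals, Soni and Haupt [1], [2] obtained necessary and sufficient amplitude conditions that do not depend on $n$ but differ by a factor of order $\sqrt{\log k}$. We show that this factor is necessary. Attaining the exact threshold requires a new sensing procedure, which we describe first.

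### A. Adaptive Sensing of Tree Sparse Signals

Number the nodes of the infinite binary tree so that the root is $1$ and the children of $v$ are $2v$ and $2v+1$. The nearly complete tree with $n$ nodes is then $\{1,\dots,n\}$. A vector is *$k$-tree sparse* if its support is a connected set of $k$ nodes containing the root. For a rooted subtree $T$, let $N(T)$ be the set of nodes of the infinite tree that lie outside $T$ and have their parent in $T$. If $|T|=k$, then $|N(T)|=k+1$ and $T$ has at most $(k+1)/2$ leaves.

The procedure of [1], [2] spends equal effort on every node it visits. However, an internal node is known to be nonzero once one of its descendants is. Only the *frontier* $F(T)$, consisting of $N(T)$ and the non-root leaves of $T$, needs accurate testing. Below, $\mu$ is a lower bound on the nonzero amplitudes and $\sigma^2$ is the noise variance.

> **Algorithm 1** (with threshold $b>0$).
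>
> A node $v\ge2$ that has been measured $j$ times, with results $Y_{v,1},\dots,Y_{v,j}$, has score
> $$Z_v=\frac{\mu}{\sigma^2}\Big|\sum_{i\le j}Y_{v,i}\Big|-\frac{j\mu^2}{2\sigma^2}-3 .$$
> The current tree is $T=\{1\}\cup\{v\ge 2:Z_v>0\}$.
>
> **While** $\min_{v\in F(T)}|Z_v|\le b$: choose a minimizer $v$, measure with $\mathbf a=\mathbf e_v$, and update $Z_v$ and $T$. (If $v>n$, record the result $0$.)
>
> **Output** $T$.

A step can only remove a leaf or add an element of $N(T)$, so $T$ is always a rooted subtree. The following guarantee is proved in the Appendix.

**Lemma I.1.** *For each $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. Let $k\ge2$, let $\mathbf x$ be $k$-tree sparse with nonzero amplitudes at least $\mu$, and let the noise be iid $\mathcal N(0,\sigma^2)$. If $b=\log(63k/\delta)$ and*
$$(m-C_\delta k)\frac{\mu^2}{\sigma^2}\ \ge\ 3k\log k+\frac4{\sqrt\pi}k\sqrt{\log k}+C_\delta k(\log k)^{1/4}, \tag{2}$$
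*then with probability at least $1-\delta$, Algorithm 1 stops within $m$ measurements and outputs $\mathcal S(\mathbf x)$.*

### B. Problem Statement

We use the model of [1].

*1) Signal Model:* Let $2\le k\le(n+1)/2$, and let $\mathcal T_{n,k}$ be the set of rooted subtrees of $\{1,\dots,n\}$ with $k$ nodes. The class $\mathcal X_{\mu,k}$ consists of the vectors with support in $\mathcal T_{n,k}$ whose nonzero entries, of either sign, have magnitude at least $\mu>0$.

*2) Sensing Strategies:* An adaptive strategy chooses each unit vector $\mathbf a_t$ as a possibly randomized function of the past. The non-adaptive Gaussian strategy uses iid $\mathcal N(0,1/n)$ entries.

*3) Observation Noise:* Each $w_t$ is $\mathcal N(0,\sigma^2)$ and is independent of $\mathbf a_t$ and of the past.

*4) The Support Estimation Task:* The risk of an estimator $\psi$ is $\sup_{\mathbf x\in\mathcal X_{\mu,k}}\Pr_{\mathbf x}(\psi\ne\mathcal S(\mathbf x))$. We write $\mathcal R^*_{\rm ad}$ for its infimum over estimators and adaptive strategies, and $\mathcal R^*_{\rm na}$ for its infimum over estimators under the Gaussian strategy. Results are stated in terms of the *energy*
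$$\mathcal E= m\mu^2/\sigma^2 .$$
Logarithms are natural. Limits are taken as $k\to\infty$, with $n\ge2k-1$, $m$, $\mu$ and $\sigma$ depending on $k$ arbitrarily.

### C. Summary of Our Contributions

Our main result locates the adaptive threshold.

**Theorem I.1.** *Let $c$ be a constant.*

*(a) If $c<4/\sqrt\pi$ and $\mathcal E\le3k\log k+ck\sqrt{\log k}$, then $\mathcal R^*_{\rm ad}\to1$.*

*(b) If $c>4/\sqrt\pi$, $\mathcal E\ge3k\log k+ck\sqrt{\log k}$ and $m/(k\sqrt{\log k})\to\infty$, then $\mathcal R^*_{\rm ad}\to0$. The same holds if $m/k\to\infty$ and $\mathcal E\ge(3+\epsilon)k\log k$ for a fixed $\epsilon>0$.*

The leading term of the lower bound has an explicit finite-sample form.

**Theorem I.2.** *For all $m$ and all integers $u\ge2$, $r\ge1$ with $8u+6r<k$,*
$$1-\mathcal R^*_{\rm ad}\ \le\ \binom{u+r}{r}^{-3}\exp\left(\frac{r\,\mathcal E}{k-8u-6r}\right). \tag{3}$$
*This holds even if all nonzero entries are known to equal $\mu$. In particular, if $\mathcal E\le(3-\epsilon)k\log k$ for a fixed $\epsilon\in(0,3)$, then $1-\mathcal R^*_{\rm ad}\le\exp(-k^{\epsilon/4})$ for large $k$.*

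Our last theorem gives the exact constant in the non-adaptive result of [1].

**Theorem I.3.** *Let $m/k\to\infty$ and fix $\epsilon>0$. If $\mathcal E\le(8-\epsilon)n\log k$, then $\mathcal R^*_{\rm na}\to1$. If $\mathcal E\ge(8+\epsilon)n\log k$, then $\mathcal R^*_{\rm na}\to0$.*

**Table I.** Conditions on $\mathcal E$ for error probability below $\gamma<1/3$.

| | Necessary [1] | Sufficient [1] | Threshold (this paper) |
|---|---|---|---|
| Adaptive | $(1-2\gamma)^2k$ | $C_\gamma k\log k$ | $3k\log k+\big(\frac4{\sqrt\pi}+o(1)\big)k\sqrt{\log k}$ |
| Gaussian | $\frac{1-2\gamma}{25}n\log k$ | none given | $(8+o(1))\,n\log k$ |

The adaptive lower bounds place no condition on $m$. Together with the upper bound of [1], they show that the critical energy has order $k\log k$ for every $m\ge2k+1$.

### D. Relations to Existing Works

To our knowledge, the bounds of [1] have remained the best available for this problem. The adaptive bound there uses a reduction to the one-sparse problem of Arias-Castro, Candès and Davenport [3], which has no logarithmic factor.

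Logarithmic lower bounds are known in two neighboring settings. Castro [4] and Castro and Tánczos [5] prove them for the *expected number* of misclassified coordinates, for other support classes, in some cases enlarged to contain several sparsity levels. Such bounds do not give the logarithm at constant error probability, since a rare failure may misclassify many coordinates.

For error probability, logarithmic bounds are known when *one coordinate is measured at a time*. This is the case in sequential testing [6], noisy query complexity [7], [8], and top-$k$ arm selection [9], [10]. Those arguments use the separate sample streams of the coordinates. In (1), a single noise variable can affect all coordinates at once.

Several of our ingredients have precedents. Lemma II.1 is a change of measure to an auxiliary law, in the spirit of the meta-converse of Polyanskiy, Poor and Verdú [11]. Hard instances with a minority fraction $1/\log k$ are also used for sharp constants in [8]. Algorithm 1 combines Wald's sequential test, backtracking as in [7], and the least-evidence sampling rule of thresholding bandits [12]. A square-root correction caused by equally close alternatives is familiar from multihypothesis sequential testing [13]. The proof of Theorem I.3 follows the usual analysis of exhaustive least squares [14].

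The main new steps are a centered perturbation that removes the noise from the likelihood ratio, a second-order converse valid for arbitrary measurement vectors, and the analysis showing that internal nodes cost only bounded energy on average.

### E. Organization

Section II proves the theorems. Section III evaluates (3) numerically, and Section IV discusses consequences. The Appendix contains an auxiliary law of large numbers and the proof of Lemma I.1.

## II. Proofs of Main Results

By rescaling we take $\sigma=1$, and we write $L=\log k$. Both adaptive lower bounds use the following construction.

**The priors.** Let $q=\lfloor k/2\rfloor$ and $\kappa=k-2q+1\in\{1,2\}$. For $q\le v\le 2q-1$, *cell* $v$ consists of the nodes $v_1=v$, $v_2=2v$ and $v_3=2v+1$. The cells are disjoint, and they lie in $\{1,\dots,n\}$ because $4q-1\le2k-1\le n$.

Given $u\ge2$, put $u_1=2u-\kappa\ge u$ and $u_2=u_3=u$. Uniformly at random, give label $j$ to $u_j$ cells for $j=1,2,3$, with at most one label per cell. Call the unlabeled cells *free* and denote their set by $\mathcal F$. Their number $h=q-4u+\kappa$ satisfies
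$$2h=k+1+\kappa-8u. \tag{4}$$

Each labeled cell also has a sign $s_v$. Label 1 always has sign $-1$. Labels 2 and 3 have sign $+1$ under the *positive prior*, and independent uniform signs under the *signed prior*. With $j(v)$ the label of $v$, set
$$\mathbf x=\mu\Big(\sum_{i=1}^{2q-1}\mathbf e_i+\sum_{v\text{ labeled}}s_v\,\mathbf e_{v_{j(v)}}\Big). \tag{5}$$
Thus label 1 deletes a leaf of $\{1,\dots,2q-1\}$, and labels 2 and 3 attach a child to a leaf. The support is a rooted subtree of size $2q-1-u_1+u_2+u_3=k$, so $\mathbf x\in\mathcal X_{\mu,k}$.

Fix a strategy and an estimator, run them on this random $\mathbf x$, and define
$$\mathcal A=\{\psi=\mathcal S(\mathbf x)\},\qquad \mathbf g=\mu\sum_t w_t\mathbf a_t,\qquad Q=\mu^2\sum_t\mathbf a_t\mathbf a_t^T .$$
Note that $\operatorname{tr}Q=\mathcal E$. The risk is at least $1-\Pr(\mathcal A)$, so it suffices to bound $\Pr(\mathcal A)$.

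**The perturbations.** A perturbation of *type* $\mathbf r=(r_1,r_2,r_3)$ chooses disjoint uniformly random sets of $r_1,r_2,r_3$ free cells. It labels them $1,2,3$ respectively and assigns signs by the rule of the prior. Given $\mathbf x$, this is done independently of the measurements.

Let $U$ be the resulting configuration of labels and signs. It does not record which labels are new. Given $U$, the new cells are uniformly distributed over
$$B(\mathbf r)=\prod_{j=1}^3\binom{u_j+r_j}{r_j}$$
possibilities, and distinct possibilities give distinct supports $\mathcal S(\mathbf x)$.

**Lemma II.1.** *Let $\mathbf x'\in\mathbb R^n$ be any function of $U$, and let $\Delta=(\mathbf x'-\mathbf x)/\mu$. Then*
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\exp\big(\Delta^T\mathbf g-\tfrac12\Delta^TQ\Delta\big)\Big]\le \frac1{B(\mathbf r)}. \tag{6}$$

*Proof.* The conditional laws of the measurement vectors cancel in the likelihood ratio $d\mathbb P_{\mathbf x'}/d\mathbb P_{\mathbf x}$ of the observations, and what remains is the exponential in (6). The left side therefore equals
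$$\mathbb E_U\sum_S\Pr(\mathcal S(\mathbf x)=S\mid U)\,\mathbb P_{\mathbf x'}(\psi=S).$$
The first factor is at most $1/B(\mathbf r)$, and the second factors sum to at most one. ∎

The vector $\mathbf x'$ need not belong to $\mathcal X_{\mu,k}$. We use this freedom to give $\Delta$ mean zero.

**Lemma II.2.** *Let $R=r_1+r_2+r_3\le h-2$. Under the positive prior, and also under the signed prior when $r_2=r_3=0$,*
$$\mathbb E\Big[\mathbf 1_{\mathcal A}\exp\Big(-\frac1{2(h-R-1)}\sum_{j=1}^3r_j\sum_{v\in\mathcal F}Q_{v_jv_j}\Big)\Big]\le\frac1{B(\mathbf r)}. \tag{7}$$

*Proof.* In cell $v$ use the orthonormal basis $(-\mathbf e_{v_1},\mathbf e_{v_2},\mathbf e_{v_3})$. Form the vector (5) from $U$, and add $-\mu\mathbf r/(h-R)$ in each cell that is still free in $U$. The result $\mathbf x'$ is a function of $U$.

The vector $\Delta$ vanishes outside the cells of $\mathcal F$. On those cells it is a uniformly random arrangement of a fixed list of $h$ vectors in $\mathbb R^3$. The list contains $r_j$ copies of the $j$-th basis vector and $h-R$ copies of $-\mathbf r/(h-R)$. It sums to zero, so $\mathbb E[\Delta\mid\mathbf x]=0$. The sum of its outer products is
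$$\Sigma=\operatorname{diag}(\mathbf r)+\frac{\mathbf r\mathbf r^T}{h-R}\preceq\frac h{h-R}\operatorname{diag}(\mathbf r),$$
where the inequality is Cauchy–Schwarz.

Let $\mathbf a$ be a fixed vector with blocks $a_v\in\mathbb R^3$, and put $\bar a=\sum_{v\in\mathcal F}a_v$. Given $\mathbf x$, the second moment matrix of $\Delta$ has diagonal blocks $\Sigma/h$ and off-diagonal blocks $-\Sigma/(h(h-1))$. Hence
$$\mathbb E[\langle\mathbf a,\Delta\rangle^2\mid\mathbf x]=\frac{\sum_{v\in\mathcal F}a_v^T\Sigma a_v}{h-1}-\frac{\bar a^T\Sigma\bar a}{h(h-1)}\le\frac{\sum_{v\in\mathcal F}a_v^T\operatorname{diag}(\mathbf r)a_v}{h-R-1},$$
using $(h-1)(h-R)\ge h(h-R-1)$.

Now condition on $\mathbf x$, the measurements and $\psi$ in (6), and apply Jensen's inequality to the average over $\Delta$. The term $\Delta^T\mathbf g$ averages to zero. The last display, summed over $\mathbf a=\mu\mathbf a_t$, bounds the average of $\Delta^TQ\Delta$. ∎

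### A. Proof of Theorem I.2

Use the positive prior and $\mathbf r=(r,r,r)$. The double sum in (7) is at most $r\operatorname{tr}Q=r\mathcal E$. By (4), $2(h-3r-1)\ge k-8u-6r>0$. Since $B(\mathbf r)\ge\binom{u+r}r^3$, we obtain (3).

For the last claim take $u=\lceil k/L\rceil$ and $r=\lceil k^{\epsilon/4}\rceil$, and use $\binom{u+r}r\ge(u/r)^r$. The logarithm of the right side of (3) is at most
$$r\big[(3-\epsilon)L+O(1)-3\log(u/r)\big]=r\big[-\epsilon L/4+3\log L+O(1)\big],$$
which is below $-r$ for large $k$. ∎

### B. Proof of Theorem I.1

Under either hypothesis of part (b), the quantity $(1-C_\delta k/m)\mathcal E$ exceeds the right side of (2) for every fixed $\delta$ and all large $k$. Part (b) thus follows from Lemma I.1, with the algorithm cut off or padded to exactly $m$ measurements.

For part (a), we may assume $c>0$. Use the signed prior with $u=\lceil k/L\rceil$, so that $2h=k-O(k/L)$. Suppose that, along a subsequence, some procedures have $\Pr(\mathcal A)\ge p>0$. We will deduce that $c\ge4/\sqrt\pi$.

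Write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation conditional on $\mathcal A$. "With high probability" refers to $\mathbb P^*$. Let $\mathcal C$ be the set of the $2h$ nodes $v_2,v_3$ with $v\in\mathcal F$, and let $I,J$ be independent uniform elements of $\mathcal C$.

*1) Energy Spent on Leaves:* Apply Lemma II.2 with $\mathbf r=(1,0,0)$. By Markov's inequality, with $\mathbb P^*$-probability at least $1-1/(pL)$ the exponential in (7) is at most $L/u\le L^2/k$. In that case
$$\sum_{v\in\mathcal F}Q_{vv}\ge2(h-2)(L-2\log L)=kL-O(k\log L).$$
Subtracting this from $\operatorname{tr}Q\le3kL+ck\sqrt L$ shows that, with high probability,
$$\frac1{2h}\sum_{i\in\mathcal C}Q_{ii}\le2L+c\sqrt L+O(\log L). \tag{8}$$

*2) Adding One Node:* Apply Lemma II.1 with $\mathbf x'$ the vector (5) formed from $U$, and average over the types $(0,1,0)$ and $(0,0,1)$. Then $\Delta=\pm\mathbf e_I$ with a uniform sign, so
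$$\mathbb E^*\Big[\frac1{2h}\sum_{i\in\mathcal C}\cosh(g_i)\,e^{-Q_{ii}/2}\Big]\le\frac1{pu}.$$
Call $i$ *regular* if its summand is at most $L^2/u$. With high probability the average is at most $L/u$, and then all but a fraction $1/L$ of $\mathcal C$ is regular.

Since $\cosh z\ge e^{|z|}/2$ and $u\ge k/L$, every regular $i$ satisfies
$$\eta_i:=Q_{ii}-2L+6\log L+2\log2\ \ge\ 2|g_i| .$$
Combining this with (8), and using $Q_{ii}\ge0$ for the other indices, we get with high probability
$$\frac1{2h}\sum_{i\text{ regular}}2|g_i|\ \le\ \frac1{2h}\sum_{i\text{ regular}}\eta_i\ \le\ c\sqrt L+O(\log L). \tag{9}$$
The $\eta_i$ in this sum are nonnegative, so Markov's inequality also gives
$$Q_{II}/(2L)\to1\quad\text{in }\mathbb P^*\text{-probability}. \tag{10}$$

*3) Adding Two Nodes:* A strategy might satisfy (9) by correlating the $g_i$ so that they are sometimes all small together. We rule this out.

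The nodes $I$ and $J$ lie in different cells with probability $1-1/h$. Conditional on this, $\Delta=\pm\mathbf e_I\pm\mathbf e_J$ with independent signs is a mixture of the types $(0,2,0)$, $(0,1,1)$ and $(0,0,2)$. Each of these has $B\ge u^2/2$. Averaged over the signs, the exponential in (6) equals
$$\tfrac12e^{-(Q_{II}+Q_{JJ})/2}\big[e^{-Q_{IJ}}\cosh(g_I+g_J)+e^{Q_{IJ}}\cosh(g_I-g_J)\big],$$
which is at least $\frac12\exp\big(|Q_{IJ}|-(Q_{II}+Q_{JJ})/2\big)$. By Lemma II.1 and Markov's inequality, with high probability
$$|Q_{IJ}|\le\tfrac12(Q_{II}+Q_{JJ})-2L+O(\log L).$$
Together with (10), this gives
$$Q_{IJ}/(2L)\to0\quad\text{in }\mathbb P^*\text{-probability}. \tag{11}$$

*4) Putting the Results Together:* Let $\gamma_i=g_i/\sqrt{2L}$. Include $\mathbf x$ in the initial $\sigma$-field, so that $\mathcal C$ is known at time zero. By (10), (11) and Lemma A.1 in the Appendix, for every real $\omega$,
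$$\mathbb E^*\Big|\frac1{2h}\sum_{i\in\mathcal C}\cos(\omega\gamma_i)-e^{-\omega^2/2}\Big|\to0. \tag{12}$$

For $K>1$ define
$$f_K(z)=\frac2\pi\int_{1/K}^K\frac{1-\cos\omega z}{\omega^2}\,d\omega .$$
Each $f_K$ is bounded and nonnegative, and $f_K(z)\uparrow|z|$ as $K\to\infty$. By (12) and dominated convergence, the average of $f_K(\gamma_i)$ over $\mathcal C$ tends in $\mathbb P^*$-probability to $\mathbb Ef_K(\xi)$, where $\xi\sim\mathcal N(0,1)$.

With high probability the irregular indices contribute at most $\|f_K\|_\infty/L$ to this average. By (9), the regular ones contribute at most $c/(2\sqrt2)+o(1)$. Hence $\mathbb Ef_K(\xi)\le c/(2\sqrt2)$. Letting $K\to\infty$ yields
$$c\ge2\sqrt2\,\mathbb E|\xi|=4/\sqrt\pi,$$
a contradiction. So $\Pr(\mathcal A)\to0$ for every sequence of procedures. ∎

### C. Proof of Theorem I.3

Let $A$ be the measurement matrix. Its columns $A_i$ are independent $\mathcal N(0,I_m/n)$ vectors.

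*1) Below the Threshold:* Let $q'=\lceil2k/3\rceil$. Draw $S$ by adding to $\{1,\dots,q'-1\}$ a uniform subset of $\{q',\dots,2q'-1\}$ of size $k-q'+1$, and let $\mathbf x=\mu\mathbf 1_S$. The Bayes rule minimizes $\|\mathbf y-\mu A\mathbf 1_T\|$ over sets $T$ of this form.

The variables $\xi_i=\sqrt n\langle A_i,\mathbf w\rangle/\|\mathbf w\|$ are iid standard normal. Within $\{q',\dots,2q'-1\}$, let $i\in S$ minimize $\xi_i$ and let $j\notin S$ maximize $\xi_j$. Each extremum is over $k/3+O(1)$ nodes, so $\xi_j-\xi_i=(1+o_P(1))\sqrt{8L}$.

Since $m/L\to\infty$, chi-squared concentration and a union bound over at most $k^2$ pairs give $\|A_i-A_j\|^2=(2+o_P(1))m/n$. Also $\|\mathbf w\|^2=(1+o_P(1))m$. Exchanging $i$ for $j$ therefore changes the squared residual by
$$\mu^2\|A_i-A_j\|^2-2\mu\langle A_j-A_i,\mathbf w\rangle=(2+o_P(1))\sqrt{\mathcal E/n}\,\Big(\sqrt{\mathcal E/n}-(1+o_P(1))\sqrt{8L}\Big).$$
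This is negative with probability tending to one, and then the Bayes rule fails.

*2) Above the Threshold:* Choose the $T\in\mathcal T_{n,k}$ whose column span is closest to $\mathbf y$. Let $S$ be the true support, and fix $T$ with $|T\setminus S|=d\ge1$.

Project onto the orthogonal complement of the columns in $S\cap T$, a space of dimension $m-k+d$. Let $\mathbf y'$ and $\mathbf s$ be the images of $\mathbf y$ and $A\mathbf x$. Let $\Pi_S$ and $\Pi_T$ be the projections onto the spans of the images of the columns in $S\setminus T$ and $T\setminus S$. The set $T$ can be preferred to $S$ only if $\|\Pi_T\mathbf y'\|\ge\|\Pi_S\mathbf y'\|$. Rotational invariance gives three facts.

- We can write $\|\Pi_T\mathbf y'\|^2/\|\mathbf y'\|^2=\zeta/(\zeta+V)$, where $\zeta\sim\chi^2_d$ and $V\sim\chi^2_{m-k}$ are independent of each other and of $(A_S,\mathbf w)$.
- We have $V':=\|\mathbf y'\|^2-\|\Pi_S\mathbf y'\|^2\sim\chi^2_{m-k}$ and $\zeta':=\|\Pi_S\mathbf y'-\mathbf s\|^2\sim\chi^2_d$.
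- We have $\|\mathbf s\|^2\sim n^{-1}\|\mathbf x_{S\setminus T}\|^2\chi^2_{m-k+d}$.

Fix a small $\eta>0$. For large $k$, outside an event of probability $e^{-c_\eta m}$ with $c_\eta>0$, we have $V'\le(1+\eta)V$ and $\|\mathbf s\|^2\ge(1-\eta)d\,\mathcal E/n$. If $T$ is then preferred, $\|\Pi_S\mathbf y'\|^2\le\zeta V'/V\le(1+\eta)\zeta$, and so
$$\|\mathbf s\|^2\le\big(\sqrt{(1+\eta)\zeta}+\sqrt{\zeta'}\big)^2\le(2+\eta)(\zeta+\zeta').$$
By the Chernoff bound $\Pr(\chi^2_{2d}\ge z)\le\eta^{-d}e^{-(1-\eta)z/2}$, this has probability at most $(\eta^{-1}k^{-\beta})^d$, where
$$\beta=\frac{(1-\eta)^2(8+\epsilon)}{2(2+\eta)}.$$
We choose $\eta$ so that $\beta>2$.

There are at most $k^{2d}$ sets $T$ for a given $d$, since each arises from $S$ by $d$ leaf deletions followed by $d$ additions. Also $|\mathcal T_{n,k}|\le4^k$. The error probability is thus at most
$$4^ke^{-c_\eta m}+\sum_{d\ge1}(\eta^{-1}k^{2-\beta})^d\to0,$$
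uniformly over $\mathcal X_{\mu,k}$. ∎

## III. Numerical Evaluation

The bound (3) is informative at moderate sizes. For $k=10^4$, the choice $u=200$, $r=1$ gives $\mathcal R^*_{\rm ad}\ge0.98$ whenever $\mathcal E\le10k$. For $k=10^6$, the choice $u=10^4$, $r=1$ gives $\mathcal R^*_{\rm ad}\ge0.99$ whenever $\mathcal E\le21k$. The adaptive bound of [1] gives no information once $\mathcal E\ge k$.

## IV. Discussion and Conclusions

### A. Interpretation of the Threshold

The hardest supports have about $k/2$ leaves and $k$ neighbors, and each of these nodes needs energy about $2\log k$. This accounts for the constant $3$. A zero neighbor must be distinguished from both $+\mu$ and $-\mu$, which costs a further $(4/\sqrt\pi)\sqrt{\log k}$. Measurement vectors that mix coordinates improve neither term.

When $m/k$ stays bounded and $m\ge 2k+1$, our results give the order of the threshold but not its constant.

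### B. Implications for Unstructured Sparsity

Soni and Haupt note that the necessity of $\log k$ for exact adaptive recovery of *unstructured* supports had not been established for $m<n$. Our argument gives it for all $m$, with the sparsity known exactly.

**Corollary IV.1.** *Let $n\ge k+3$ and $\mathbf x=\mu\mathbf 1_S$, with $S$ a uniform $k$-subset of $\{1,\dots,n\}$. Every adaptive procedure satisfies*
$$\Pr(\psi=S)\le\frac1{k+1}\exp\Big(\frac{\mathcal E}{2(n-k-2)}\Big).$$

*Proof.* Let $U$ be $S$ together with one uniform additional index. Given $U$, the set $S$ is uniform over $k+1$ possibilities. Let $\mathbf x'$ equal $\mu$ on $U$ and $-\mu/(n-k-1)$ elsewhere. The proofs of Lemmas II.1 and II.2 apply with one-node cells, $h=n-k$ and $R=1$. ∎

## Appendix: Auxiliary Material

The following lemma requires care because the conditioning event may depend on all the observations.

**Lemma A.1.** *Consider a sequence of models. In each, $\alpha_1,\dots,\alpha_m\in\mathbb R^d$ are predictable with respect to a filtration, and each $w_t$ is adapted, standard normal and independent of the past. Put $\gamma=\sum_tw_t\alpha_t$ and $\Gamma=\sum_t\alpha_t\alpha_t^T$, and let $I,J$ be independent uniform indices. Let $\mathbb P^*$ denote conditioning on an event of probability at least a fixed $p>0$. If $\Gamma_{II}\to1$ and $\Gamma_{IJ}\to0$ in $\mathbb P^*$-probability, then for each real $\omega$,*
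$$\mathbb E^*\Big|\frac1d\sum_je^{\mathrm i\omega\gamma_j}-e^{-\omega^2/2}\Big|\to0.$$

*Proof.* Fix $\eta>0$ and make two predictable truncations:
$$\alpha'_{tj}=\alpha_{tj}\mathbf 1\Big\{\sum_{s\le t}\alpha_{sj}^2\le2\Big\},\qquad \alpha''_t=\alpha'_t\,\mathbf 1\Big\{\Big\|\sum_{s\le t}\alpha'_s\alpha_s'^T\Big\|_F\le\eta d\Big\}.$$
Define $\Gamma'$, $\Gamma''$ and $\gamma''$ accordingly. Both truncation statistics are nondecreasing in $t$. Hence all entries of $\Gamma'$ and $\Gamma''$ have magnitude at most $2$, and $\|\Gamma''\|_F\le\eta d$.

For predictable real $\beta_t$ with $\sum_t\beta_t^2$ bounded, successive conditioning gives
$$\mathbb E\exp\Big(\mathrm i\sum_t\beta_tw_t+\frac12\sum_t\beta_t^2\Big)=1.$$
Let $M_j=\exp(\mathrm i\omega\gamma''_j+\omega^2\Gamma''_{jj}/2)$. The choices $\beta_t=\omega\alpha''_{tj}$ and $\beta_t=\omega(\alpha''_{tj}-\alpha''_{tl})$ give $\mathbb EM_j=1$ and $\mathbb E[M_j\overline{M_l}e^{-\omega^2\Gamma''_{jl}}]=1$. Since $|M_j|\le e^{\omega^2}$,
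$$\mathbb E\Big|\frac1d\sum_jM_j-1\Big|^2=\frac1{d^2}\sum_{j,l}\mathbb E\big[M_j\overline{M_l}(1-e^{-\omega^2\Gamma''_{jl}})\big]\le\frac{C_\omega}{d^2}\,\mathbb E\sum_{j,l}|\Gamma''_{jl}|\le C_\omega\eta .$$
Under $\mathbb E^*$ the same quantity is at most $C_\omega\eta/p$.

We have $\Gamma'_{IJ}=\Gamma_{IJ}$ whenever $\Gamma_{II},\Gamma_{JJ}\le2$. Bounded convergence therefore gives $\mathbb E^*\|\Gamma'\|_F^2/d^2\to0$, so the second truncation is inactive with $\mathbb P^*$-probability tending to one. It follows that $M_I-e^{\mathrm i\omega\gamma_I+\omega^2/2}\to0$ in $\mathbb P^*$-probability, and also in mean because it is bounded.

The limit superior of the quantity in the lemma is thus at most $\sqrt{C_\omega\eta/p}$, and $\eta$ was arbitrary. ∎

### A. Proof of Lemma I.1

Take $\sigma=1$, $D=\mu^2/2$ and $S=\mathcal S(\mathbf x)$. The letter $C$ denotes absolute constants. Draw the independent sample sequences $(Y_{v,i})_{i\ge1}$ in advance, and let $Z_v(j)$ be the score of $v$ after $j$ samples.

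The process $G_v(j)=\mu\sum_{i\le j}(Y_{v,i}-x_v)$ is a random walk with $\mathcal N(0,2D)$ steps. For $v>n$ we set $G_v\equiv0$, and all bounds below remain valid. The maximal inequality for the martingale $\exp(\pm\lambda G_v(j)-\lambda^2jD)$ gives, for either sign,
$$\Pr\Big(\sup_{j\ge0}\,[\pm G_v(j)-\lambda jD]\ge z\Big)\le e^{-\lambda z},\qquad\lambda>0. \tag{13}$$

Orient each score toward the truth by setting $X_v=Z_v$ for $v\in S$ and $X_v=-Z_v$ otherwise. Then
$$X_v(j)\ge jD+\operatorname{sgn}(x_v)G_v(j)-3\quad(v\in S),\qquad X_v(j)=jD-|G_v(j)|+3\quad(v\notin S).$$
Let $W_v=\max\{0,\sup_j(-X_v(j))\}$ and $\rho=2e^{-3}<0.1$. By (13), for $y\ge0$,
$$\Pr(W_v>y)\le e^{3-y}\quad(v\in S),\qquad\Pr(W_v>y)\le\rho e^{-y}\quad(v\notin S). \tag{14}$$

Let $\theta_v(y)=\min\{j\ge0:X_v(j)>y\}$. A node that is sampled only when $X_v\le y$ receives at most $\theta_v(y)$ samples. With $V_v=\sup_j(|G_v(j)|-jD/2)$ we have, simultaneously for all $y\ge0$,
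$$D\theta_v(y)\le D+2(y+V_v+3), \tag{15}$$
and $\mathbb EV_v^2\le C$ by (13).

For $z\in N(S)$, let $K_z$ be the set of nodes $w$ at or below $z$ such that every node on the path from $z$ to $w$, endpoints included, has $W>0$. At all times $T\setminus S\subseteq\bigcup_zK_z$. By (14), $\mathbb E|K_z|\le\rho/(1-2\rho)$.

*1) Correctness:* Suppose the algorithm stops with $T\ne S$. If $S\setminus T$ is nonempty, a shallowest element lies in $N(T)$ and so has $W>b$. Otherwise a deepest element of $T\setminus S$ is a leaf of $T$, lies in some $K_z$, and has $W>b$. By (14), the probability that such a node exists is at most
$$ke^{3-b}+(k+1)\sum_{d\ge0}(2\rho)^d\rho e^{-b}\le21ke^{-b}=\delta/3.$$

*2) Samples on the True Frontier:* Each $v\in F(S)$ receives at most $\theta_v(b)$ samples.

For leaves we use Lorden's inequality [15]. It states that a random walk with iid steps $\xi$ of positive mean overshoots any nonnegative level by at most $\mathbb E(\xi^+)^2/\mathbb E\xi$ in expectation. With $\xi\sim\mathcal N(D,2D)$ and Wald's identity, this gives
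$$D\,\mathbb E\theta_v(b)\le b+5+D\qquad(v\text{ a leaf of }S). \tag{16}$$

For $v\in N(S)$, let $\tau(y)=\min\{j:jD-|G_v(j)|>y\}$, so that $\theta_v(b)\le\tau(b)$. For $0<\lambda\le1/2$,
$$D\tau(y)\le D+\frac{y+\sup_j(|G_v(j)|-\lambda jD)}{1-\lambda}.$$
The supremum has mean at most $2/\lambda$ by (13). Taking $\lambda=1/(2+\sqrt y)$ and using $1/(1-\lambda)\le1+2\lambda$ gives
$$D\,\mathbb E\tau(y)\le y+4\sqrt y+8+D. \tag{17}$$

To sharpen this, restart the walk at $j_0=\lceil b/D\rceil$. By the triangle inequality, $\tau(b)\le j_0+\tau'(|G_v(j_0)|)$, where $\tau'$ is defined from the increments after $j_0$ and is independent of $G_v(j_0)$. Moreover,
$$\mathbb E|G_v(j_0)|\le\frac2{\sqrt\pi}\sqrt{Dj_0}\le\frac2{\sqrt\pi}\sqrt{b+D}.$$
Applying (17) to $\tau'$ and using Jensen's inequality,
$$D\,\mathbb E\theta_v(b)\le b+\frac2{\sqrt\pi}\sqrt b+C(b^{1/4}+D)\qquad(v\in N(S)). \tag{18}$$

The variables $D\theta_v(b)$ are independent, and by (15) their variances are at most $C(b+D)^2$. There are at most $(k+1)/2$ leaves and exactly $k+1$ neighbors. By (16), (18) and Chebyshev's inequality, with probability at least $1-\delta/3$,
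$$D\sum_{v\in F(S)}\theta_v(b)\le(k+1)\Big(\frac32b+\frac2{\sqrt\pi}\sqrt b\Big)+C_\delta k(b^{1/4}+D). \tag{19}$$

*3) Samples on Internal Nodes:* Let $v\in S$ be a non-root node with a child $v'\in S$, and consider a time at which $v$ is sampled. If $v\notin T$, then $X_v\le0$. If $v\in T$, then $v$ is a leaf of $T$, so $v'\in N(T)$. The selection rule then gives
$$X_v=|Z_v|\le|Z_{v'}|=-X_{v'}\le W_{v'}.$$
Thus $v$ receives at most $\theta_v(W_{v'})$ samples. By (14) and (15), $D\,\mathbb E\theta_v(W_{v'})\le C(1+D)$.

*4) Samples Beyond the True Frontier:* Suppose $v\notin S\cup N(S)$ is sampled. Its parent lies in $T\setminus S$, hence in some $K_z$. If $v\in T$, then $X_v<0$. Otherwise $T$ has a leaf $w\in K_z$ at or below the parent of $v$, and the selection rule gives $X_v=|Z_v|\le Z_w\le W_w$. In both cases $X_v\le H_z:=\sum_{w\in K_z}W_w$.

By (15), $D$ times the number of samples taken strictly below $z$ is at most
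$$\sum_{v:\ \mathrm{parent}(v)\in K_z}\big(D+2(H_z+V_v+3)\big). \tag{20}$$
This sum has $2|K_z|$ terms, and $V_v$ is independent of the event that the parent of $v$ lies in $K_z$. There are at most $4^s$ subtrees with $s$ nodes rooted at $z$. For $w\notin S$, (14) bounds both $\Pr(W_w>0)$ and $\mathbb EW_w$ by $\rho$. Summing over the possible values of $K_z$ and using independence gives
$$\mathbb E\big[|K_z|H_z\big]\le\sum_{s\ge1}4^ss^2\rho^s\le C .$$
Hence (20) has mean at most $C(1+D)$.

*5) Putting the Results Together:* By Markov's inequality, with probability at least $1-\delta/3$, the total number of samples in steps 3 and 4 is at most $C_\delta k(1+D)/D$. Add this to the count in (19), and substitute $\mu^2=2D$ and $b=\log k+\log(63/\delta)$. With probability at least $1-2\delta/3$, the total number $m'$ of samples satisfies
$$m'\mu^2\le3k\log k+\frac4{\sqrt\pi}k\sqrt{\log k}+C_\delta k(\log k)^{1/4}+C_\delta k\mu^2,$$
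after enlarging $C_\delta$. Under (2) this gives $m'\le m$, and step 1 completes the proof. ∎

## References

[1] A. Soni and J. Haupt, "On the fundamental limits of recovering tree sparse vectors from noisy linear measurements," *IEEE Trans. Inf. Theory*, 2014. arXiv:1306.4391.

[2] A. Soni and J. Haupt, "Efficient adaptive compressive sensing using sparse hierarchical learned dictionaries," *Proc. Asilomar Conf.*, 2011. arXiv:1111.6923.

[3] E. Arias-Castro, E. J. Candès, and M. A. Davenport, "On the fundamental limits of adaptive sensing," *IEEE Trans. Inf. Theory*, 2013. arXiv:1111.4646.

[4] R. M. Castro, "Adaptive sensing performance lower bounds for sparse signal detection and support estimation," *Bernoulli*, 2014. arXiv:1206.0648.

[5] R. M. Castro and E. Tánczos, "Adaptive compressed sensing for support recovery of structured sparse sets," *IEEE Trans. Inf. Theory*, 2017. arXiv:1410.4593.

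[6] M. L. Malloy and R. D. Nowak, "Sequential testing for sparse recovery," *IEEE Trans. Inf. Theory*, 2014. arXiv:1212.1801.

[7] U. Feige, P. Raghavan, D. Peleg, and E. Upfal, "Computing with noisy information," *SIAM J. Comput.*, 1994.

[8] Y. Gu, X. Li, and Y. Xu, "Tight bounds for noisy computation of high-influence functions, connectivity, and threshold," arXiv:2502.04632, 2025.

[9] M. Simchowitz, K. Jamieson, and B. Recht, "The Simulator: Understanding adaptive sampling in the moderate-confidence regime," *Proc. COLT*, 2017. arXiv:1702.05186.

[10] L. Chen, J. Li, and M. Qiao, "Nearly instance optimal sample complexity bounds for top-k arm selection," *Proc. AISTATS*, 2017. arXiv:1702.03605.

[11] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

[12] A. Locatelli, M. Gutzeit, and A. Carpentier, "An optimal algorithm for the thresholding bandit problem," *Proc. ICML*, 2016.

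[13] V. P. Dragalin, A. G. Tartakovsky, and V. V. Veeravalli, "Multihypothesis sequential probability ratio tests, Part II: Accurate asymptotic expansions for the expected sample size," *IEEE Trans. Inf. Theory*, 2000.

[14] M. J. Wainwright, "Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting," *IEEE Trans. Inf. Theory*, 2009.

[15] G. Lorden, "On excess over the boundary," *Ann. Math. Statist.*, 1970.
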